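\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Approximation in degree three]
{On approximation to a real number by\\ algebraic numbers of degree at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wirsing's conjecture predicts that the exponent of approximation to a
transcendental real number by algebraic numbers of degree at most three is at
least $3$. The best known lower bound, obtained by Tsishchanka in 2007, is about
$2.73$. We raise it to $2.91$.
\end{abstract}

\maketitle

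\section{Introduction}
\label{sec:intro}

Let $n$ be a positive integer and let $\xi$ be a real number. Koksma's exponent
$w_n^*(\xi)$ is the supremum of the real numbers $w$ such that
\[
 0<|\xi-\alpha|\le H(\alpha)^{-w-1}
\]
for infinitely many algebraic numbers $\alpha$ of degree at most $n$. Here
$H(\alpha)$ is the largest absolute value of the coefficients of the irreducible
polynomial of $\alpha$ over $\bZ$. In 1961, Wirsing \cite{W1961} proved that
$w_n^*(\xi)\ge (n+1)/2$ when $[\bQ(\xi):\bQ]>n$, and asked whether one always has
$w_n^*(\xi)\ge n$ for such $\xi$. For $n=1$, this is Dirichlet's theorem. For
$n=2$, it was proved by Davenport and Schmidt \cite{DS1967}. It is open for every
$n\ge 3$. Lower bounds of the form $n/2+O(1)$ sharper than Wirsing's were given
in \cite{BT1993,T2000,T2007}. Badziahin and Schleischitz \cite{BaS2021} then
reached $n/\sqrt{3}$ for $n\ge4$, and Po\"els \cite{P2025} reached $n/(2-\log 2)$
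for $n\ge2$. See also \cite{D2026} for the $p$-adic problem. The bound of Po\"els
overtakes that of \cite{T2007} only from $n=7$ onward. We are concerned with the
first open case, $n=3$, where the best estimate so far is due to Tsishchanka
\cite{T2007}. With two decimals, it reads as follows.

\begin{theorem}[Tsishchanka]
\label{intro:thm1}
Each $\xi\in\bR$ with $[\bQ(\xi):\bQ]>3$ satisfies $w_3^*(\xi)\ge 2.73$.
\end{theorem}

We do not reach the conjectured value $3$, but our result removes two thirds of
the remaining gap.

\begin{theorem}
\label{intro:thm2}
Let $\xi\in\bR$ with $[\bQ(\xi):\bQ]>3$. There are infinitely many real algebraic
numbers $\alpha$ of degree at most $3$ such that
\[
 |\xi-\alpha|\le H(\alpha)^{-3.91}.
\]
In particular, $w_3^*(\xi)\ge 2.91$.
\end{theorem}

If $\xi$ is a counterexample, an integer polynomial which is very small at $\xi$
also has a small derivative there. In degree $2$, Davenport and Schmidt get a
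contradiction from this, because the determinant of three linearly independent
consecutive minimal polynomials becomes too small. In degree $3$, three such
polynomials only span a hyperplane, and their estimate merely says that two
Grassmann coordinates of this hyperplane are unusually small. Our main
observation is that this information can be read backwards. Unless the norms of
the three polynomials grow quickly, it forces the shortest integer polynomial in
the hyperplane to take an exceptionally small value at $\xi$.

Section \ref{sec:not} sets up the sequence of minimal polynomials. In Section
\ref{sec:res}, we define the set $K$ of indices of those with exceptionally small
values, and we use resultants to constrain what comes before an element of $K$.
The above observation is made precise in Section \ref{sec:U} and is then applied
twice. In Section \ref{sec:first}, it shows that $K$ is infinite. In Section
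\ref{sec:final}, applied just before a large element of $K$, it contradicts the
constraints of Section \ref{sec:res}.

\section{Notation and preliminaries}
\label{sec:not}

For the rest of the paper, $\xi$ is a real number with $[\bQ(\xi):\bQ]>3$ for
which the conclusion of Theorem \ref{intro:thm2} fails. All constants, explicit
or implied by $\ll$, $\gg$, $\asymp$ and $O(\,\cdot\,)$, depend only on $\xi$.
Most estimates are in logarithmic form, and we write $A\lesssim B$ or
$B\gtrsim A$ for $A\le B+O(1)$. All decimal numbers in the proofs are exact.

A non-real algebraic number $\alpha$ of degree at most $3$ satisfies
$2|\xi-\alpha|\ge|\alpha-\bar\alpha|\gg H(\alpha)^{-2}$, by Mahler's root
separation bound \cite{M1964}. So our assumption implies that
\begin{equation}
\label{not:eq1}
 |\xi-\alpha|\gg H(\alpha)^{-3.91}
\end{equation}
for all algebraic numbers $\alpha$ of degree at most $3$, real or not.

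We identify a polynomial $P=\sum_{r=0}^3p_r(T-\xi)^r$ of $\bR[T]_{\le3}$ with the
point $(p_0,p_1,p_2,p_3)$ of $\bR^4$, and we put $\norm{P}=\max_r|p_r|$. Thus
$p_0=P(\xi)$ and $p_1=P'(\xi)$. In these coordinates, $\Lambda=\bZ[T]_{\le 3}$ is
a lattice of covolume $1$. A non-zero $P\in\Lambda$ has $\norm{P}\ge1$ and
$P(\xi)\neq0$, and we attach to it the numbers
\begin{align*}
 h(P)&=\log\norm{P}, & \ell(P)&=-\log|P(\xi)|,\\
 E(P)&=\ell(P)+h(P), & \nu(P)&=\ell(P)-2.91h(P)=E(P)-3.91h(P).
\end{align*}
Gelfond's lemma \cite[Lemma A.3]{Bu2004} states that $h(PQ)=h(P)+h(Q)+O(1)$ when
$PQ$ has degree at most $3$. Hence each root $\alpha$ of a non-zero $P\in\Lambda$
has $H(\alpha)\ll\norm{P}$. Since $P'(\xi)/P(\xi)$ is the sum of
$(\xi-\alpha)^{-1}$ over these roots, \eqref{not:eq1} provides a constant
$c\ge 1$ such that
\begin{equation}
\label{not:eq2}
 |P'(\xi)|\le c\,|P(\xi)|\,\norm{P}^{3.91}=c\,\norm{P}e^{-\nu(P)}
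\end{equation}
for each non-zero $P\in\Lambda$. We use the assumption on $\xi$ only through this
inequality.

Following Davenport and Schmidt \cite{DS1967}, we choose a sequence
$(P_i)_{i\ge1}$ of \emph{minimal polynomials} in $\Lambda\setminus\{0\}$. Writing
$h_i$, $\ell_i$, $E_i$, $\nu_i$ for $h(P_i)$, $\ell(P_i)$, $E(P_i)$, $\nu(P_i)$,
this means that
\begin{itemize}
\item[(a)] $0=h_1<h_2<h_3<\cdots$;
\item[(b)] $\ell_1<\ell_2<\ell_3<\cdots$;
\item[(c)] each non-zero $P\in\Lambda$ with $h(P)<h_{i+1}$ has $\ell(P)\le\ell_i$.
\end{itemize}
As $E_i$ is strictly increasing, no two of the $P_i$ are proportional.

The first lemma is the case $n=3$ of an inequality of Bugeaud and Laurent
\cite{BL2005}, whose argument goes back to \cite{W1961}.

\begin{lemma}
\label{not:lemma1}
We have $\ell_i\gtrsim 3.047h_{i+1}$ for each $i\ge1$. In particular, $\nu_i$
tends to infinity with $i$.
\end{lemma}

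\begin{proof}
Put $L=|P_i(\xi)|$ and $X=\norm{P_{i+1}}$, so that $L<X$. By Minkowski's theorem
on linear forms, some non-zero $P\in\Lambda$ satisfies
\[
 |p_0|<L,\quad |p_1|\le L^{-1}X^{-2},\quad |p_2|<X \et |p_3|<X.
\]
By (c), we have $\norm{P}\ge X$, and so $\norm{P}=|p_1|$. Then \eqref{not:eq2}
gives $1\le cL(LX^2)^{-2.91}$, that is, $1.91\ell_i\gtrsim5.82h_{i+1}$. It
remains to note that $5.82/1.91>3.047$.
\end{proof}

For linearly independent $Q,R\in\Lambda$, we put
\[
 Z(Q,R)=Q(\xi)R-R(\xi)Q.
\]
The polynomials of $\langle Q,R\rangle_\bR$ which vanish at $\xi$ are the real
multiples of $Z(Q,R)$.

\begin{lemma}
\label{not:lemma2}
Let $Q,R\in\Lambda$ be linearly independent and let $i\ge1$. If
$\langle Q,R\rangle_\bR$ contains a non-zero $P\in\Lambda$ with $h(P)<h_{i+1}$,
then
\[
 \log\norm{Z(Q,R)}\gtrsim h_{i+1}-\ell_i.
\]
\end{lemma}

\begin{proof}
Put $Z=Z(Q,R)$, $L=|P_i(\xi)|$ and $X=\norm{P_{i+1}}$. By (c), we have
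$|P(\xi)|\ge L$. So every polynomial $F$ in the open parallelogram with vertices
$\pm LP/|P(\xi)|$ and $\pm XZ/\norm{Z}$ satisfies $|F(\xi)|<L$ and $\norm{F}<X$.
By (c) again, this parallelogram contains no non-zero point of the lattice
$\bZ Q+\bZ R$. Since $P\wedge Z=P(\xi)\,Q\wedge R$, its area is $2LX/\norm{Z}$
times the covolume of that lattice. Minkowski's theorem yields
$2LX/\norm{Z}\le 4$.
\end{proof}

We organize the sequence by means of the subspaces of dimension $2$ and $3$
spanned by consecutive terms, as Roy does for simultaneous approximation in
\cite[\S3]{R2008} and \cite[\S2]{R2024}. Let $I$ be the set of integers $i\ge2$
for which $P_{i-1},P_i,P_{i+1}$ are linearly independent. Call a pair of positive
integers $i<k$ \emph{flat} if no element of $I$ lies strictly between them.
Equivalently, $P_i,\dots,P_k$ span a subspace of dimension $2$. Part (i) of the
next lemma is a standard property of such pairs.

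\begin{lemma}
\label{not:lemma3}
For each flat pair $i<k$, we have
\begin{itemize}
\item[(i)] $\ell_i-h_{i+1}\gtrsim\ell_{k-1}-h_k\gtrsim2.047h_k$,
\item[(ii)] $|P_{i+1}'(\xi)|\ll\norm{P_{i+1}}e^{-\min\{\nu_i,\nu_k\}}$.
\end{itemize}
Moreover, the set $I$ is infinite.
\end{lemma}

\begin{proof}
Put $Z=Z(P_{k-1},P_k)$. Clearly $\log\norm{Z}\lesssim h_k-\ell_{k-1}$. So (i)
follows from Lemma \ref{not:lemma2} with $P=P_i$ and from Lemma
\ref{not:lemma1}. It bounds $k$ in terms of $i$, hence $I$ is infinite.

Lemma \ref{not:lemma2} with $P=P_{k-1}$ also gives
$\log\norm{Z}\gtrsim h_k-\ell_{k-1}$. Using \eqref{not:eq2} for $P_{k-1}$ and
$P_k$, we deduce that
\[
 |Z'(\xi)|\le 2c\,|P_{k-1}(\xi)P_k(\xi)|\,\norm{P_k}^{3.91}\ll\norm{Z}e^{-\nu_k}.
\]
The ratio $\rho=P_{i+1}(\xi)/P_i(\xi)$ has $|\rho|<1$, and $P_{i+1}-\rho P_i$ is
a real multiple of $Z$ of norm at most $2\norm{P_{i+1}}$. Therefore
$|P_{i+1}'(\xi)|\ll|P_i'(\xi)|+\norm{P_{i+1}}e^{-\nu_k}$, and (ii) follows from
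\eqref{not:eq2} for $P_i$.
\end{proof}

\section{Resultants and the set $K$}
\label{sec:res}

Resultants have been used in this problem since \cite{W1961}. The next two lemmas
are variants of known arguments (compare with \cite{BuS2016,P2025}), in the form
that we need.

\begin{lemma}
\label{res:lemma1}
Let $P,Q\in\Lambda$ be non-constant polynomials, not both linear, with no common
root and with $h(P)\le h(Q)$. Then
\begin{multline*}
 \deg(Q)h(P)+\deg(P)h(Q)\\
 \gtrsim\min\big\{E(P)+\nu(Q)+\min\{\nu(P),\nu(Q)\},\ 2E(P),\ 2E(Q)\big\}.
\end{multline*}
\end{lemma}

\begin{proof}
Put $S=T-\xi$ and write $P/\norm{P}=\sum a_rS^r$ and $Q/\norm{Q}=\sum b_rS^r$.
Let $D$ be the Sylvester determinant of these two polynomials in $S$, with
columns indexed by $1,S,S^2,\dots$. Its order is at least $3$ and its entries
have absolute value at most $1$. The resultant of $P$ and $Q$ is a non-zero
integer and is unchanged by translation of the variable, so
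\[
 |D|\ge\norm{P}^{-\deg(Q)}\norm{Q}^{-\deg(P)}.
\]
Put $\epsilon=\max\{|a_0|,|b_0|\}=e^{-\min\{E(P),E(Q)\}}$. Laplace expansion
along the first two columns gives $D=\pm(a_0b_1-a_1b_0)D_1+O(\epsilon^2)$, where
$D_1$ is a minor whose first column has entries in $\{0,a_0,a_1,b_0,b_1\}$. Thus
\[
 |D|\ll|a_0b_1-a_1b_0|\max\{|a_1|,|b_1|\}+\epsilon^2.
\]
By \eqref{not:eq2}, we have $|a_1|\ll e^{-\nu(P)}$, $|b_1|\ll e^{-\nu(Q)}$ and
\[
 |a_0b_1-a_1b_0|\le2c\,|a_0b_0|\,\norm{Q}^{3.91}=2c\,e^{-E(P)-\nu(Q)}.
\]
The lemma follows by comparing the two bounds for $|D|$.
\end{proof}

\begin{lemma}
\label{res:lemma2}
Each non-zero $Q\in\Lambda$ satisfies $\ell(Q)\lesssim4.726h(Q)$. If $Q$ is not a
cubic polynomial irreducible over $\bQ$, then $\ell(Q)\lesssim3.726h(Q)$.
\end{lemma}

\begin{proof}
If $Q$ is constant, then $\ell(Q)\le0$. If $Q$ is linear and $\ell(Q)>0$, then
$\norm{Q}=|Q'(\xi)|$ and \eqref{not:eq2} gives $\ell(Q)\lesssim2.91h(Q)$. By
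Gelfond's lemma, it therefore suffices to show that
$\ell(Q)\lesssim(n+1.726)h(Q)$ when $Q$ is irreducible in $\bZ[T]$ of degree
$n\in\{2,3\}$. We may assume that $t=h(Q)$ is large and that $\ell(Q)\ge3.047t$.

There is a constant $c_1>0$ such that each non-zero multiple $F$ of $Q$ in
$\Lambda$ has $h(F)>t-c_1$. Choose $i$ with $h_i\le t-c_1<h_{i+1}$. Then $P_i$
and $Q$ have no common root, and Lemma \ref{not:lemma1} gives
$\ell_i\gtrsim3.047t$. So $P_i$ is not constant, and
$\min\{\nu_i,\nu(Q)\}\gtrsim0.137t$. Both $2E_i$ and $2E(Q)$ are
$\gtrsim nh_i+5t$. As $t$ is large, Lemma \ref{res:lemma1} thus reduces to
\[
 nh_i+3t\gtrsim \ell_i+h_i+\nu(Q)+0.137t.
\]
This gives $\nu(Q)\lesssim(n-1.184)t$, that is, $\ell(Q)\lesssim(n+1.726)t$.
\end{proof}

We now define
\[
 K=\{k\ge1 : \ell_k\ge4.14h_k\}=\{k\ge1 : \nu_k\ge1.23h_k\}.
\]

\begin{proposition}
\label{res:prop}
Each large enough $k\in K$ has the following properties.
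\begin{itemize}
\item[(i)] We have $\nu_m<0.8h_k$ for every $m<k$.
\item[(ii)] If the pair $i<k$ is flat, then $h_{i+1}\lesssim1.136h_i$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{res:lemma2}, $P_k$ is an irreducible cubic if $k\in K$ is large.
Let $m<k$ with $\ell_m>0$. Then $P_m$ is not constant and has no root in common
with $P_k$. Since $E_m<E_k$, Lemma \ref{res:lemma1} gives
\begin{equation}
\label{res:eq1}
 3h_k\gtrsim\min\big\{\ell_m-2h_m+1.23h_k+\min\{\nu_m,1.23h_k\},\
 2\ell_m-h_m\big\}.
\end{equation}

Suppose that $\nu_m\ge0.8h_k$ for some $m<k$. Then $\ell_m>0$. Lemma
\ref{res:lemma2} gives $\nu_m\lesssim2h_m$, so $h_m\gtrsim0.4h_k$ and
\[
 \ell_m-2h_m=\nu_m+0.91h_m\gtrsim1.164h_k,\quad
 2\ell_m-h_m=2\nu_m+4.82h_m\gtrsim3.528h_k.
\]
Then \eqref{res:eq1} yields $3h_k\gtrsim3.194h_k$, which is false for large $k$.
This proves (i).

If $i<k$ is flat, Lemma \ref{not:lemma3} gives $\ell_i\gtrsim h_{i+1}+2.047h_k$.
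So $\ell_i>0$ and $2\ell_i-h_i\gtrsim4.094h_k$. For large $k$, in view of (i),
the inequality \eqref{res:eq1} with $m=i$ therefore becomes
\[
 3h_k\gtrsim2\ell_i-4.91h_i+1.23h_k\gtrsim2h_{i+1}+5.324h_k-4.91h_i.
\]
As $h_k\ge h_{i+1}$, we get $4.324h_{i+1}\lesssim4.91h_i$. This proves (ii),
because $4.91/4.324<1.136$.
\end{proof}

\section{Subspaces of dimension three}
\label{sec:U}

Let $U$ be a subspace of $\bR[T]_{\le3}$ of dimension $3$ defined over $\bQ$, and
let $(R_1,R_2,R_3)$ be a basis of $U\cap\Lambda$ over $\bZ$. We define the
\emph{coordinate vector} $\uy=(y_0,y_1,y_2,y_3)$ of $U$, up to sign, by
\[
 \det(P,R_1,R_2,R_3)=y_0p_0+y_1p_1+y_2p_2+y_3p_3.
\]
This linear form vanishes on $U$. It takes integer values on $\Lambda$, not all
zero, so $\norm{\uy}=\max_r|y_r|\gg1$. We will use two further facts.

First, take any three linearly independent elements of $U\cap\Lambda$ and form
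the $3\times4$ matrix of their coordinates. The minor obtained by deleting the
column of index $r$ is $y_r$ times a non-zero integer. Its absolute value is thus
an upper bound for $|y_r|$.

Second, let $Q_1,Q_2,Q_3$ be linearly independent elements of $U\cap\Lambda$
which realize the successive minima of the norm, in increasing order. The
covolume of $U\cap\Lambda$ is the Euclidean norm of $\uy$, so Minkowski's second
theorem gives
\begin{equation}
\label{U:eq1}
 \norm{Q_1}\,\norm{Q_2}\,\norm{Q_3}\asymp\norm{\uy}.
\end{equation}

\begin{lemma}
\label{U:lemma}
With the above notation, suppose that
\[
 |y_0|=\norm{\uy}=2c\,e^{3.91\theta-\beta},\quad |y_1|\le e^{-\beta}
 \et \max\{|y_2|,|y_3|\}\le e^{-\beta-\mu}
\]
for real numbers $\theta$, $\beta$, $\mu$ with $\mu\ge0$, where $c$ is the
constant in \eqref{not:eq2}. Then
\begin{itemize}
\item[(i)] each non-zero $Q\in U\cap\Lambda$ with $h(Q)\le\theta$ has
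 $E(Q)\gtrsim3.91\theta+\mu$;
\item[(ii)] $h(Q_1)+h(Q_2)\lesssim2.91\theta-\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q=(q_0,q_1,q_2,q_3)$ be as in (i). By \eqref{not:eq2}, we have
\[
 |y_1q_1|\le c\,e^{3.91\theta-\beta}|q_0|=|y_0q_0|/2.
\]
Since $\sum y_rq_r=0$, it follows that
$|y_0q_0|\le2|y_2q_2+y_3q_3|\le4e^{-\beta-\mu}\norm{Q}$. This is (i).

Bounding $|y_0|$ by the corresponding minor of $Q_1,Q_2,Q_3$, and using
\eqref{not:eq2}, we find
\[
 |y_0|\ll\norm{Q_1}\,\norm{Q_2}\,\norm{Q_3}\max_je^{-\nu(Q_j)}.
\]
By \eqref{U:eq1}, some index $j$ thus has $\nu(Q_j)\lesssim0$. If
$h(Q_j)\le\theta$, then (i) gives $3.91h(Q_j)\gtrsim E(Q_j)\gtrsim3.91\theta$. So
we have $h(Q_3)\ge h(Q_j)\gtrsim\theta$ in all cases, and (ii) follows from
\eqref{U:eq1}.
\end{proof}

We apply this to the span of three consecutive minimal polynomials. For $g<i$,
put
\begin{equation}
\label{U:eq2}
 \sigma(g,i)=\frac{E_g-\min\{\nu_g,\nu_i\}}{3.91}
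 =\max\Big\{h_g,\ \frac{E_g-\nu_i}{3.91}\Big\}.
\end{equation}
Since $E_g<E_i=\nu_i+3.91h_i$, we have $0\le\sigma(g,i)\le h_i$.

\begin{proposition}
\label{U:prop}
There is a constant $c_2$ with the following property. Let $i\in I$ be large
enough, and let $g<i$ and $i<k$ be flat pairs with $\nu_i\le\nu_k$. Then at least
one of the following holds:
\begin{itemize}
\item[(A)] $\ell_{i-1}\le h_i+h_{i+1}+0.91\,\sigma(g,i)+c_2$;
\item[(B)] there exists $m\in K$ with $m<i$ and $\nu_m\ge0.8h_k$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\sigma=\sigma(g,i)$, and let $\uy$ be the coordinate vector of
$U=\langle P_{i-1},P_i,P_{i+1}\rangle_\bR$. We may assume that $\nu_i\ge0$.

\medskip
\noindent\emph{Estimates for $\uy$.}
For $r=1,2,3$, we bound $|y_r|$ by a minor of $P_{i-1},P_i,P_{i+1}$, in the
manner of \cite{DS1967}. Put $B=e^{h_i+h_{i+1}-\ell_{i-1}}$. For any permutation
$(j_1,j_2,j_3)$ of $(i-1,i,i+1)$, we have
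$|P_{j_1}(\xi)|\,\norm{P_{j_2}}\,\norm{P_{j_3}}\le B$. Hence $|y_1|\ll B$. The
terms of the minors for $y_2$ and $y_3$ are bounded by the products
\[
 |P_{j_1}(\xi)|\,|P_{j_2}'(\xi)|\,\norm{P_{j_3}}.
\]
By \eqref{not:eq2} and Lemma \ref{not:lemma3} (ii), we have
$|P_j'(\xi)|\ll\norm{P_j}e^{-\nu_i}$ for $j=i$ and $j=i+1$. So such a product is
$\ll Be^{-\nu_i}$ if $j_2\neq i-1$. If $j_2=i-1$, then by \eqref{not:eq2} it is
at most
\[
 c\,|P_i(\xi)P_{i-1}(\xi)|\,\norm{P_i}^{3.91}\norm{P_{i+1}}=cBe^{-\nu_i}.
\]
Thus, for a suitable constant $c_3$, the number
\[
 \beta=\ell_{i-1}-h_i-h_{i+1}-c_3
\]
satisfies $|y_1|\le e^{-\beta}$ and $\max\{|y_2|,|y_3|\}\le e^{-\beta-\nu_i}$.

For $y_0$, we use instead $P_g,P_{g+1},P_{i+1}$, which span $U$ because $g<i$ is
flat. By \eqref{not:eq2} and Lemma \ref{not:lemma3} (ii), each $P$ among them has
$|P'(\xi)|\ll\norm{P}e^{-\min\{\nu_g,\nu_i\}}$. So
\[
 |y_0|\ll\exp\big(h_g+h_{g+1}+h_{i+1}-\min\{\nu_g,\nu_i\}\big).
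\]
Lemma \ref{not:lemma3} (i) for the pair $g<i$ gives
$\beta\lesssim\ell_g-h_{g+1}-h_{i+1}$, and therefore
\begin{equation}
\label{U:eq3}
 |y_0|\ll e^{3.91\sigma-\beta}.
\end{equation}

\medskip
\noindent\emph{The shortest polynomial of $U$.}
Suppose that (A) fails, so that $\beta>0.91\sigma+c_2-c_3$. None of the constants
met so far depends on $c_2$. Since $\sigma\ge0$ and $\norm{\uy}\gg1$, we have
$\norm{\uy}=|y_0|$ if $c_2$ is large enough. Define $\theta$ by
$|y_0|=2c\,e^{3.91\theta-\beta}$. Then $\theta\lesssim\sigma$ by \eqref{U:eq3},
and Lemma \ref{U:lemma} applies with $\mu=\nu_i$. In its notation, put
\[
 x=h(Q_1),\quad x'=h(Q_2) \et E_*=3.91\theta+\nu_i.
\]
Part (ii) of the lemma gives
\begin{equation}
\label{U:eq4}
 2x\le x+x'\lesssim2.91\theta-\beta.
\end{equation}
Hence $2x\le2\theta-c_2+O(1)$, with an implied constant independent of $c_2$. We
now fix $c_2$ large enough to ensure that $x\le\theta$. Part (i) then gives
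$E(Q_1)\gtrsim E_*$. Moreover $x\le h_{i-1}$, because $P_{i-1}\in U$.

We will show that one of the following holds:
\begin{align}
 x&\lesssim0.733h_i \et \nu(Q_1)\gtrsim0.916h_k, \label{U:eq5}\\
 x&\lesssim0.680h_i \et \nu(Q_1)\gtrsim0.856h_k. \label{U:eq6}
\end{align}
This implies (B). Indeed, since $1.23\cdot0.733<0.916$ and $1.23\cdot0.68<0.856$,
either line gives $\nu(Q_1)\ge\max\{1.23x,\,0.8h_k\}$ when $i$ is large. Choose
$m$ with $h_m\le x<h_{m+1}$. Then $m<i$, and $\nu_m\ge\nu(Q_1)$ by property (c).
So $m\in K$ and $\nu_m\ge0.8h_k$.

Write $h_{i+1}=h_i+a$ and $h_k=h_i+b$, so that $0\le a\le b$. Lemma
\ref{not:lemma1} and Lemma \ref{not:lemma3} (i) give respectively
\begin{equation}
\label{U:eq7}
 \beta\gtrsim1.047h_i-a \et \nu_i\gtrsim0.137h_i+a+2b.
\end{equation}

\medskip
\noindent\emph{Case 1: $x'>\theta$.}
Here \eqref{U:eq4} gives $x\lesssim1.91\theta-\beta$. As $x<h_i$, property (c)
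yields
\[
 \ell_{i-1}\ge\ell(Q_1)\gtrsim E_*-x\gtrsim2\theta+\nu_i+\beta.
\]
By the definition of $\beta$, this means that $2\theta\lesssim2h_i+a-\nu_i$, so
$\theta\lesssim0.9315h_i-b$ by \eqref{U:eq7}. Combining this bound with
\eqref{U:eq7}, we obtain
\begin{align*}
 x&\lesssim1.91\theta-\beta\lesssim0.733h_i+a-1.91b,\\
 \nu(Q_1)&\gtrsim E_*-3.91x\gtrsim\nu_i+3.91\beta-3.5581\theta
 \gtrsim0.916h_i-2.91a+5.5b.
\end{align*}
Since $0\le a\le b$, these estimates imply \eqref{U:eq5}.

\medskip
\noindent\emph{Case 2: $x'\le\theta$.}
Now Lemma \ref{U:lemma} (i) also gives $E(Q_2)\gtrsim E_*$. Applying Lemma
\ref{not:lemma2} with $P=Q_1$, and then \eqref{U:eq4}, we find
\[
 h_i-\ell_{i-1}\lesssim\log\norm{Z(Q_1,Q_2)}\lesssim x+x'-E_*
 \lesssim-\theta-\beta-\nu_i.
\]
Thus
\begin{equation}
\label{U:eq8}
 \theta\lesssim h_i+a-\nu_i\lesssim0.863h_i-2b.
\end{equation}
From \eqref{U:eq4}, \eqref{U:eq7}, \eqref{U:eq8} and $0\le a\le b$, we deduce
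that
\begin{align}
 E_*-4.726x&\gtrsim\nu_i+2.363\beta-2.96633\theta\gtrsim0.05h_i,\label{U:eq9}\\
 2E_*-3(x+x')&\gtrsim2\nu_i+3\beta-0.91\theta\gtrsim2h_i.\label{U:eq10}
\end{align}
For large $i$, \eqref{U:eq9} and Lemma \ref{res:lemma2} show that $Q_1$ is an
irreducible cubic, so it has no root in common with $Q_2$. By \eqref{U:eq9}, we
also have $E(Q_2)>0$, so $Q_2$ is not constant. Both $\nu(Q_1)$ and $\nu(Q_2)$
are $\gtrsim E_*-3.91x'$. Hence Lemma \ref{res:lemma1} gives
\[
 3(x+x')\gtrsim\min\{3E_*-7.82x',\ 2E_*\}.
\]
For large $i$, \eqref{U:eq10} rules out the second term, and so
$3E_*\lesssim3x+10.82x'$. We substitute $x'\lesssim2.91\theta-\beta-x$ and divide
by $2$. Using \eqref{U:eq7} and \eqref{U:eq8} once more, we get
\begin{align*}
 3.91x&\lesssim9.8781\theta-5.41\beta-1.5\nu_i\lesssim2.656h_i+3.91a-22b,\\
 \nu(Q_1)&\gtrsim E_*-3.91x\gtrsim2.5\nu_i+5.41\beta-5.9681\theta
 \gtrsim0.856h_i-2.91a+16b.
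\end{align*}
Since $2.656/3.91<0.68$ and $0\le a\le b$, these estimates imply \eqref{U:eq6}.
\end{proof}

\section{First application}
\label{sec:first}

Alternative (A) is a growth condition on the minimal polynomials. We show that it
cannot persist without producing elements of $K$.

\begin{proposition}
\label{first:prop}
The set $K$ is infinite.
\end{proposition}

\begin{proof}
Suppose that $K$ is finite, and let $\omega$ be the lower limit of $\ell_i/h_i$
as $i$ tends to infinity in $I$. By Lemma \ref{not:lemma1}, we have
$3.047\le\omega\le4.14$.

Given a large $j\in I$, choose $i\in I$ with $i\ge j$ for which $\nu_i$ is least.
This is possible because $\nu_i$ tends to infinity. Since $\nu_j>0$, we have
$\nu_i/h_i\le\nu_j/h_j$, that is, $\ell_i/h_i\le\ell_j/h_j$. Now let $j$ run
through a sequence along which $\ell_j/h_j$ tends to $\omega$. We obtain
arbitrarily large triples $g<i<k$ of consecutive elements of $I$ with
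\[
 \nu_i\le\nu_k \et \ell_i=(\omega+o(1))h_i.
\]
Proposition \ref{U:prop} applies to them. As $K$ is finite, (B) fails for large
$i$, so (A) holds.

Put $\lambda=\ell_{i-1}$. Since $\ell_g\le\lambda\le\ell_i$, the definition of
$\omega$ gives
\[
 h_g\le\frac{\lambda}{\omega}+o(h_i),\quad
 E_g\le\Big(1+\frac1\omega\Big)\lambda+o(h_i),\quad
 \nu_i\ge\Big(1-\frac{2.91}{\omega}\Big)\lambda+o(h_i).
\]
By \eqref{U:eq2}, it follows that $\sigma(g,i)\le\lambda/\omega+o(h_i)$, and (A)
becomes
\[
 \Big(1-\frac{0.91}{\omega}\Big)\lambda\le h_i+h_{i+1}+o(h_i).
\]
Put $r=\omega/3.047$, so that $1\le r<1.36$. Lemma \ref{not:lemma1} gives
$\lambda\gtrsim3.047h_i$ and $h_{i+1}\le(r+o(1))h_i$. Dividing by $h_i$ and
passing to the limit, we obtain
\[
 r+\frac{0.91}{r}\ge2.047.
\]
This is impossible, because the left hand side is increasing for $r\ge1$ and is
less than $2.03$ at $r=1.36$.
\end{proof}

\section{Final contradiction}
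\label{sec:final}

By Proposition \ref{first:prop}, we may take $k\in K$ arbitrarily large. Let $i$
be the largest element of $I$ with $i<k$. Since $I$ is infinite, $i$ tends to
infinity with $k$. The pairs $i-1<i$ and $i<k$ are flat, and Proposition
\ref{res:prop} (i) gives
\[
 \nu_i<0.8h_k<\nu_k.
\]
So Proposition \ref{U:prop} applies with $g=i-1$. Its alternative (B) is excluded
by Proposition \ref{res:prop} (i). Hence (A) holds. Using Lemma \ref{not:lemma1}
and $\sigma(i-1,i)\le h_i$, we get
\[
 3.047h_i\lesssim\ell_{i-1}\lesssim1.91h_i+h_{i+1}.
\]
Together with Proposition \ref{res:prop} (ii), this yields
\[
 1.137h_i\lesssim h_{i+1}\lesssim1.136h_i,
\]
which is false for large $i$. Thus no real number $\xi$ satisfies the assumption
of Section \ref{sec:not}, and Theorem \ref{intro:thm2} is proved. \qed

\end{document}
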